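# The Topological Type of Spaces of Denjoy Minimal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to ambient homeomorphism, the weak spaces of strictly ergodic sets and of Denjoy minimal sets of the full two-shift, and more generally of every infinite mixing subshift of finite type or mixing basic set. The strictly ergodic sets lie in the simplex of invariant measures as the null sequences lie in the Hilbert cube. The Denjoy minimal sets with a given rotation number correspond to the finitely supported sequences. The space of all Denjoy minimal sets is also identified; it is contractible and contains no Hilbert cube. Finally, we construct a zero entropy surface homeomorphism with a Hilbert cube of strictly ergodic sets, which disproves a conjecture of Boyland.

## Section 0: Introduction.

A homeomorphism $f$ of a compact metric space $X$ may have a great many minimal sets, and it is natural to ask how they are arranged. A minimal set is *strictly ergodic* if it carries only one invariant probability measure. Identifying such a set with its measure makes the collection $\mathcal S=\mathcal S(X,f)$ of strictly ergodic sets a subspace of $\mathcal M=\mathcal M(X,f)$, the invariant probability measures with the weak topology.

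A *Denjoy minimal set* is an invariant set conjugate to the minimal Cantor set of a circle homeomorphism. It is strictly ergodic and has an irrational intrinsic rotation number, defined modulo 1 and up to sign. These sets form a subspace $\mathcal D\subset\mathcal S$, and those with rotation number $\alpha$ form $\mathcal D_\alpha\subset\mathcal D$.

Mather ([M]) found balls of every finite dimension in $\mathcal D$ for certain twist maps. Boyland ([B1], Theorem 0.1) proved that for the full two-shift $\mathcal S$ contains a Hilbert cube and $\mathcal D$ contains balls of every finite dimension. He noted that each infinite dimensional family he could construct left $\mathcal D$. Later work gives continuous one-parameter families of Denjoy sets in horseshoes ([A]), finite dimensional balls of related sets for bimodal circle maps ([B2]), and refined density theorems for $\mathcal S$ ([HLTYZ]). The larger space of all ergodic measures of a transitive Markov shift is known to be homeomorphic to Hilbert space ([LOS], [I-V]). We know of no earlier determination of the topological type of $\mathcal S$, $\mathcal D$ or $\mathcal D_\alpha$.

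Let $Q=\{z\in\mathbb C:|z|\le1\}^{\mathbb N}$ be the Hilbert cube, with the product topology. It has the following subspaces:

- $c_0$, the sequences that tend to zero;
- $c_{00}$, the sequences that are eventually zero;
- $c_{\rm irr}$, the nonzero members of $c_{00}$ whose last nonzero term has argument an irrational multiple of $2\pi$.

**Theorem 0.1.** *Let $(X,f)$ be an infinite mixing subshift of finite type, for example the full two-shift, or an infinite mixing basic set of an Axiom A diffeomorphism.*

*(a) For every irrational $\alpha$ there is a homeomorphism $\mathcal M\to Q$ that takes $\mathcal S$ onto $c_0$ and $\mathcal D_\alpha$ onto $c_{00}$.*

*(b) There is a homeomorphism $\mathcal M\to Q$ that takes $\mathcal D$ onto $c_{\rm irr}$.*

**Corollary 0.2.** *For these systems the following hold.*

*(a) The spaces $\mathcal S$, $\mathcal D$ and $\mathcal D_\alpha$ are contractible and pairwise nonhomeomorphic.*

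*(b) A compact metric space embeds in $\mathcal D$, or in $\mathcal D_\alpha$, if and only if it is a countable union of finite dimensional compact sets. In particular $\mathcal D$ contains no Hilbert cube.*

*(c) Every $F_{\sigma\delta}$ subset of a compact metric space is homeomorphic to a closed subset of $\mathcal S$. The set $\mathcal S$ is $F_{\sigma\delta}$ but not $G_{\delta\sigma}$ in $\mathcal M$.*

Boyland also asked whether a large space $\mathcal S$ forces positive topological entropy. He showed that it does not on manifolds of dimension at least three. For surface homeomorphisms he conjectured that a three dimensional ball in $\mathcal S$ does force positive entropy ([B1], Remark 3.6). This is false.

**Theorem 0.3.** *Every compact surface $M$ has a homeomorphism $f$ with zero topological entropy such that $\mathcal S(M,f)$ contains a Hilbert cube.*

As in [B1], the basic tool for Theorem 0.1 is the coding of circle rotations. We choose the coding by writing words along a Rokhlin tower, a standard device of ergodic theory, in a way that depends continuously on a target measure and on the rotation angle. The homeomorphisms then come from the back-and-forth method for absorbing sets ([B-M], [DMM]). Theorem 0.3 uses approximation by conjugation ([A-K]), with conjugacies supported on towers of disks as in the Denjoy–Rees technique ([R], [BCL]).

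Section 1 contains background and the upper bounds on the three spaces. Section 2 gives the main construction. Theorem 0.1 and Corollary 0.2 are proved in Section 3. The last section proves Theorem 0.3 and is independent of Sections 2 and 3.

## Section 1: Preliminaries.

The circle is $S^1=\mathbb R/\mathbb Z$, with Haar measure $m$, and $|r|$ is the distance from $r\in S^1$ to $0$. A block $v$ has length $|v|$, and $[v]$ is its cylinder starting at coordinate $0$. The weak topology on probability measures is induced by a norm $\|\mu-\nu\|=\sum 2^{-n}|\int\varphi_n\,d(\mu-\nu)|$. A measure lies in $\mathcal S$ exactly when its support is uniquely ergodic.

A closed subset $Z$ of a Hilbert cube $E$ is a *Z-set* if the identity is a uniform limit of continuous maps $E\to E\setminus Z$. We use these standard facts ([vM], [H-W]).

(T1) An infinite dimensional compact convex metrizable subset of a locally convex space is a Hilbert cube (Keller).

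(T2) A closed set contained in a countable union of Z-sets is a Z-set.

(T3) For each $\epsilon>0$ there is $\delta>0$ such that every homeomorphism between Z-sets of $E$ that moves points less than $\delta$ extends to a homeomorphism of $E$ that moves points less than $\epsilon$.

(T4) A sequence of homeomorphisms between two compact metric spaces converges to a homeomorphism if each term is chosen sufficiently close to its predecessor.

(T5) Every continuous map from a compact metric space of dimension at most $n$ to $\mathbb R^{2n+1}$ is a uniform limit of embeddings.

We also use the following consequence of partitions of unity. Let $\mathcal N\subset\mathcal M$ be dense and convex, let $Y$ be a metric space, and let $F:Y\to\mathcal M$ and $\epsilon:Y\to(0,1]$ be continuous. Then there is a locally finite convex combination $\sum\tau_j(y)\nu_j$, with $\nu_j\in\mathcal N$, that is within $\epsilon(y)$ of $F(y)$. In particular, when $\mathcal M$ is a Hilbert cube, a compact set that misses $\mathcal N$ is a Z-set.

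Let $\mathcal A$ be a finite alphabet. For measurable $u:S^1\to\mathcal A$ and $r\in S^1$, put
$$\phi_{u,r}(x)=(u(x+ir))_{i\in\mathbb Z},\qquad \lambda(u,r)=(\phi_{u,r})_*m .$$
Call $u$ *asymmetric* if no nontrivial rotation preserves it almost everywhere. A *step function* is constant on each arc of a finite partition of the circle.

The next lemma is close to Theorem 2 and Proposition 4.1 of [B1]. The finiteness in part (c) reflects the fact, noted in [A], that an expansive Denjoy set has finitely many orbits of gaps.

**Lemma 1.1.** *Let $\alpha$ be irrational.*

*(a) If $\lambda(u,\alpha)=\lambda(u',\alpha)$, then $u(x)=u'(x+\theta)$ a.e. for some $\theta$.*

*(b) If $u$ is continuous almost everywhere, then $\lambda(u,\alpha)\in\mathcal S$.*

*(c) The set $\mathcal D_\alpha(\mathcal A^{\mathbb Z},\sigma)$ consists of the measures $\lambda(u,\alpha)$ with $u$ an asymmetric step function. Any step function that is not a.e. constant gives a member of $\mathcal D$.*

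**Proof of (a).** The relatively independent joining over the common factor is a measure on $S^1\times S^1$. It is invariant under translation by $(\alpha,\alpha)$, and $u(x)=u'(x')$ almost everywhere for it. Its conditional measures on the circles $x'-x=\theta$ are invariant under an irrational rotation, so they are Haar measure. Almost any of these circles gives a suitable $\theta$.

**Proof of (b).** Each set $\phi_{u,\alpha}^{-1}[v]$ has a null frontier. By Weyl's theorem, the frequency of $v$ in $\phi_{u,\alpha}(x)$ converges uniformly in $x$. Every block of the support occurs in some $\phi_{u,\alpha}(x)$, so the support is uniquely ergodic.

**Proof of (c).** Let $K\subset S^1$ be a Denjoy minimal set with rotation number $\alpha$ that is conjugate to a subshift. The zeroth symbol is continuous on the compact set $K$, so it is constant on each of finitely many disjoint arcs covering $K$. The monotone semiconjugacy to the rotation turns this symbol into a step function $u$, and the measure of the subshift is $\lambda(u,\alpha)$. The semiconjugacy is one to one off a countable set. Hence $\phi_{u,\alpha}$ is injective off a countable set, and $u$ is asymmetric.

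Conversely, let $u$ be an asymmetric step function. Blowing up the orbits of its jumps gives a Denjoy minimal set on which $u$ becomes continuous. Itineraries separate the two points over a blown-up point, because their orbit passes a jump. They separate points over $x\ne x'$ by asymmetry and the density of orbits. Thus the itinerary map is a conjugacy.

If a nonconstant step function $u$ has exactly $k$ symmetries, then $u(x)=u'(kx)$ a.e. with $u'$ asymmetric, and $\lambda(u,\alpha)=\lambda(u',k\alpha)$. ∎

**Lemma 1.2.** *Let $f$ be an expansive homeomorphism of a compact metric space $X$.*

*(a) The set $\mathcal S$ is $F_{\sigma\delta}$ in $\mathcal M$.*

*(b) The set $\mathcal D$ is covered by countably many finite dimensional compact sets $C\subset\mathcal M$, each with a continuous function $\rho:C\to\mathbb R$, such that $\mu\in\mathcal D_{\rho(\mu)}$ if $\rho(\mu)$ is irrational and $\mu$ has an atom if $\rho(\mu)$ is rational. Consequently $\mathcal D_\alpha$ is a countable union of finite dimensional compact sets.*

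**Proof of (a).** For $\varphi\in C(X)$ and $k,N\ge1$, consider the measures $\mu$ for which
$$\Big|\frac1N\sum_{i<N}\varphi\circ f^i-\int\varphi\,d\mu\Big|\le \frac1k\quad\text{on the support of }\mu .$$
They form a closed set, because each point in the support of a weak limit is a limit of points in the supports. Take the union over $N$, and then the intersection over $k$ and over a countable dense set of $\varphi$. The result is $\mathcal S$.

**Proof of (b).** First let $X$ be a full shift. Fix a cyclic word $a_1\dots a_n$, $n\ge2$, with distinct adjacent letters. For a positive probability vector $t$, let $u_t$ equal $a_j$ on the $j$th of $n$ consecutive arcs that start at $0$ and have lengths $t_1,\dots,t_n$. The map $(t,r)\mapsto\lambda(u_t,r)$ is continuous, and asymmetry of $u_t$ is an open condition. We claim that the map is injective near each point $(t^0,\alpha)$ with $u_{t^0}$ asymmetric and $\alpha$ irrational.

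Let $0<\epsilon<\frac13\min t^0_j$. Whenever $|x-x'|\ge\epsilon$, there is an $i$ such that $x+i\alpha$ and $x'+i\alpha$ are continuity points of $u_{t^0}$ at which it takes different values. By compactness, for $(t,r)$ and $(t',r')$ near $(t^0,\alpha)$,
$$\phi_{u_t,r}(x)=\phi_{u_{t'},r'}(x')\quad\text{implies}\quad |x-x'|<\epsilon .$$
Suppose that $\lambda(u_t,r)=\lambda(u_{t'},r')$. There is then a measure on pairs $(x,x')$, with both marginals $m$, for which the two itineraries agree almost everywhere. Shifting the itineraries gives $|x-x'+i(r-r')|<\epsilon$ for all $i$, so $r=r'$. Moreover the arcs containing $x$ and $x'$ have equal or adjacent indices, and they carry the same letter. The indices are therefore equal, and the marginals give $t=t'$. This proves the claim.

Countably many compact neighborhoods, on which the map is injective and $u_t$ is asymmetric, cover all the points $(t^0,\alpha)$. Their images, with $\rho=r$, have the required properties by Lemma 1.1 (c).

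In the general case, consider finite families of disjoint closed sets with diameters less than an expansive constant, each set being a finite union of closures of members of a fixed countable base. The maximal invariant set in the union of such a family is conjugate to a subshift. There are countably many families, and each Denjoy minimal set, being a Cantor set, is covered by one of them. Intersect the sets $C$ already found with the closed sets of measures on these subshifts. ∎

## Section 2: The main construction.

We prove Theorem 0.1 under the following hypothesis, which is in force in Sections 2 and 3.

(H) *The space $X$ is infinite and $f$ is expansive. There are a mixing subshift of finite type $\Sigma$, a factor map $\pi:\Sigma\to X$ and a block $w$ of $\Sigma$ such that $\pi$ is injective on the set $\Sigma^w$ of sequences in which $w$ occurs infinitely often in both directions.*

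For a subshift of finite type, take $\pi$ to be the identity. For a mixing basic set, use a Markov partition ([Bo], Chapter 3). Its stable and unstable boundaries are closed and nowhere dense, and they are forward and backward invariant respectively. A point whose orbit misses both has only one preimage. So it is enough to choose $w$ with $\pi[w]$ disjoint from both boundaries.

Present $\Sigma$ as the edge shift of a primitive graph, and fix a vertex $o$. A *loop* is a path from $o$ to $o$. Lengthening $w$, we may assume that it is a loop containing two different edges. Choose $p$ so that any two vertices are joined by a path of length $p$. For each vertex, fix such *connectors* from $o$ to it and from it to $o$.

Fix two loops $w_0,w_1$ of a common length $\ell$, both containing $w$. We call them *headers*. The data of the construction are a measure $\mu\in\mathcal M(\Sigma,\sigma)$, a measurable set $V\subset S^1$, and a pair $(r,\delta)$ with
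$$0<\delta\le\tfrac12,\qquad |ir|\ge\delta\quad\text{for }1\le i\le \ell+2p .$$

Let $J=[-\delta/2,\delta/2)$, and let $J_k$ be the set of points of $J$ that first return to $J$ at time $k$ under rotation by $r$. Only finitely many $J_k$ are nonempty, and these have $k>\ell+2p$. Each set $J\cap(J-ir)$ is an initial or terminal segment of $J$, so each $J_k$ is an interval. The *levels* $J_k+ir$, $0\le i<k$, partition the invariant set $W$ of points whose orbits meet $J$. If $r$ is irrational, then $W=S^1$.

Divide $J_k$ into consecutive subintervals, one for each path $v$ of length $k-\ell-2p$, taken in a fixed order and with relative lengths $\mu[v]$. To a point $x$ in the subinterval of $v$ assign the loop
$$w_j\,c\,v\,c',\qquad j=\mathbf 1_V(x),$$
where $c$ and $c'$ are the connectors that fit $v$. Call $cvc'$ the *body* of this loop and $v$ its *core*. For $0\le i<k$, let $u(x+ir)$ be the edge in position $i$ of the loop. This defines $u$ on $W$, and $\phi=\phi_{u,r}$ maps $W$ into $\Sigma$. Put
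$$P=P(\mu,r,\delta,V)=\phi_*(m|_W)+(1-m(W))\,\mu\ \in\mathcal M(\Sigma,\sigma).$$
The second term is what makes $P$ continuous at rational $r$.

**Theorem 2.**

*(1) For every block $v$, $\ |P[v]-\mu[v]|\le(\ell+2p+|v|)\,\delta$.*

*(2) For $V=\emptyset$, $P$ is continuous in $(\mu,r,\delta)$. For fixed $r$, it is continuous in $(\mu,\delta,V)$, where the distance between sets is $m(V\triangle V')$.*

*(3) If $V=\emptyset$ and $|v|\le\ell$, then $P[v]$ is an affine function of $\mu$.*

*(4) If $r$ is irrational, then $P=\lambda(u,r)$ is ergodic, its support lies in $\Sigma^w$, and $P\in\mathcal D$ when $V=\emptyset$. If $r$ is rational, then $P$ has an atom, and $P(\Sigma^w)=1$ when $\mu(\Sigma^w)=1$.*

**Proof of (1).** We have $P[v]-\mu[v]=\sum_kS_k$, where
$$S_k=\int_{J_k}\sum_{0\le i<k}\big(\mathbf 1_{[v]}(\phi(x+ir))-\mu[v]\big)\,dx .$$
If positions $i,\dots,i+|v|-1$ all lie in the core, the $i$th term has integral zero, by invariance of $\mu$. Hence $|S_k|\le(\ell+2p+|v|)\,m(J_k)$. Now sum over $k$.

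**Proof of (2).** Since $\sum km(J_k)\le1$, we have $\sum_{k>N}m(J_k)\le1/N$. So the series $\sum S_k$ converges uniformly in the data, and it suffices to treat a single $S_k$.

First keep $V$ fixed. For almost every $x$, the orbit of $x$ avoids the endpoints of $J$, of the intervals $J_n$, and of their subintervals. The endpoints of a nondegenerate $J_n$ vary continuously, because it is an interval whose indicator varies continuously in measure. Thus small changes of the data do not affect whether such an $x$ lies in $J$, nor its first few return times and loops. Dominated convergence gives the continuity of $S_k$.

Finally, replacing $V$ by $V'$ changes $u$ on a set of measure at most $\ell\, m(V\triangle V')$. It therefore changes $P[v]$ by at most $|v|\,\ell\, m(V\triangle V')$.

**Proof of (3).** A window of length at most $\ell$ that starts in one loop ends in that loop or in the next header, which is $w_0$. The distribution of the loop over $J_k$ is affine in $\mu$, and $J_k$ and $W$ do not depend on $\mu$.

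**Proof of (4).** The block $w$ occurs with uniformly bounded gaps in the sequences $\phi(x)$, so the closure of $\phi(W)$ lies in $\Sigma^w$. If $V=\emptyset$ and $r$ is irrational, $u$ is a nonconstant step function, and Lemma 1.1 (c) applies. If $r$ is rational, $\phi(W)$ is finite. ∎

We record the consequences for $X$. The map $\pi_*:\mathcal M(\Sigma,\sigma)\to\mathcal M$ is onto, and it is injective on the measures carried by $\Sigma^w$. If the support of a measure lies in $\Sigma^w$, then $\pi$ restricts to a conjugacy on that support. Such a measure belongs to $\mathcal S$, $\mathcal D$ or $\mathcal D_\alpha$ if and only if its image does.

There are infinitely many periodic orbits in $\Sigma^w$, so $\mathcal M$ is a Hilbert cube by (T1). By Theorem 2 (1) and (4), $\mathcal D$ is dense in $\mathcal M$. Hence the convex set of nonatomic, nonergodic measures is dense. So is the convex set of images of measures carried by $\Sigma^w$. The remark after (T5) now gives two facts.

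(Z) *A compact subset of $\mathcal M$, each of whose members is ergodic or has an atom, is a Z-set.*

(L) *Given continuous $F:Y\to\mathcal M$ and $\epsilon:Y\to(0,1]$ on a metric space $Y$, there is a continuous $\tilde F:Y\to\mathcal M(\Sigma,\sigma)$ with $\tilde F(y)(\Sigma^w)=1$ and $\|\pi_*\tilde F(y)-F(y)\|<\epsilon(y)/2$.*

## Section 3: The three spaces.

A *colored cube* is a Hilbert cube together with an arbitrary function from it to $\{0,1,2\}$. Let $E$ and $E'$ be colored cubes, and let $C\subset E$ be compact. We say that $E'$ *absorbs* $C$ if the following holds. For every relatively open $Y\subset C$ and all continuous $F:Y\to E'$ and $\epsilon:Y\to(0,1]$, there is a continuous, color preserving injection $G:Y\to E'$ such that $\operatorname{dist}(F(y),G(y))<\epsilon(y)$ and $G(Y)$ lies in a countable union of Z-sets.

The next lemma is the uniqueness argument of [B-M] and [DMM], in the form that we need.

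**Lemma 3.1.** *Suppose that in each of two colored cubes $E,E'$ the points of nonzero color are covered by countably many Z-sets, each absorbed by the other cube. Then there is a color preserving homeomorphism $E\to E'$.*

**Proof.** We construct homeomorphisms $h_n:E\to E'$ and increasing Z-sets $K_n\subset E$ such that $h_n$ preserves colors on $K_n$ and $h_{n+1}=h_n$ on $K_n$. Start with any $h_0$ and with $K_0=\emptyset$.

Let $C\subset E$ be one of the given Z-sets. Apply absorption to $Y=C\setminus K_n$ and $F=h_n|_Y$. Take $\epsilon(y)$ to be the smaller of a small constant and half the distance from $h_n(y)$ to $h_n(K_n)$. The resulting map $G$, extended by $h_n$ on $K_n$, is an embedding of $K_{n+1}=K_n\cup C$. Its image is a Z-set by (T2). By (T3) it extends to a homeomorphism $h_{n+1}$, which can be made as close to $h_n$ as we please.

Alternate this step with the same step for $h_n^{-1}$, so that all the given Z-sets in both cubes are eventually used. By (T4) we may arrange that $h_n$ converges to a homeomorphism $h$. It preserves colors on $\bigcup K_n$. Any other point has color $0$, and so does its image. ∎

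**Lemma 3.2.** *Let $C$ be a compact metric space and $B\subset A\subset C$. Suppose that $A$ is $F_{\sigma\delta}$ and $B$ is a countable union of finite dimensional compact sets. Then there is an embedding $e:C\to[0,1]^{\mathbb N}$ with $e^{-1}(c_0)=A$ and $e^{-1}(c_{00})=B$.*

**Proof.** Assume that distances are at most $1$, and let the distance to the empty set be $1$. Write $B=\bigcup B_n$ with $\emptyset=B_0\subset B_1\subset\cdots$ compact and finite dimensional. Choose continuous maps $\iota_n:C\to[0,1]^{m_n}$ that are injective on $B_n$, and continuous functions $\psi_j:C\to[0,1]$ that separate points. The first family of coordinates consists of the entries of the vectors
$$2^{-n}\operatorname{dist}(y,B_{n-1})\,\big(1,\iota_n(y),\psi_1(y),\dots,\psi_n(y)\big),\qquad n\ge1 .$$
This family tends to zero, and it is finitely supported exactly when $y\in B$. It determines the least $n$ with $y\in B_n$, or that there is none. In either case it determines $y$.

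Write $A=\bigcap_k\bigcup_nA_{k,n}$ with $A_{k,n}$ closed and increasing in $n$. Since $B\subset A$, we may assume that $A_{k,n}\supset B_{k+n}$. Choose continuous functions $\tau_i:[0,1]\to[0,1]$ that vanish at $0$, such that for each $t>0$ only finitely many $\tau_i(t)$ are nonzero and at least one equals $1$. The second family of coordinates is
$$2^{-k}\tau_i\big(\operatorname{dist}(y,A_{k,n})\big),\qquad k,n,i\ge1 .$$
If $y\in A$, then for each $k$ only finitely many of these are nonzero, so the family tends to zero. If $y\notin A$, then for some $k$ infinitely many equal $2^{-k}$. If $y\in B$, only finitely many are nonzero altogether. List the two families in a single sequence. ∎

**Proof of Theorem 0.1 (a).** Give color $2$ to $\mathcal D_\alpha$ and $c_{00}$, color $1$ to $\mathcal S\setminus\mathcal D_\alpha$ and $c_0\setminus c_{00}$, and color $0$ to all other points.

The set $c_0$ is covered by the Z-sets $\{z:|z_j|\le\frac12\text{ for all }j\ge i\}$. Since $X$ is not minimal, $\mathcal S$ is covered by the compact sets $\{\mu:\mu(U)=0\}$, where $U\ne\emptyset$ runs over a countable base. These are Z-sets, because they miss the dense convex set of fully supported measures.

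By Lemmas 1.2 and 3.2, every compact subset $C$ of either cube has a color preserving embedding $e:C\to[0,1]^{\mathbb N}\subset Q$. By Lemma 3.1 it is enough to show that both cubes absorb such a $C$. Let $Y$, $F$ and $\epsilon$ be given.

*Absorption by $Q$.* Use the metric $\sum_{j\geq1}2^{-j}|z_j-z'_j|$. Take a locally finite partition of unity $\{\tau_k\}$ on $Y$ such that $\tau_k(y)>0$ implies $2^{1-k}<\epsilon(y)$. Take disjoint infinite sets $N_k\subset\mathbb N$ with $\min N_k>k$. Let $G_k(y)$ agree with $F(y)$ in the first $k$ coordinates, list $(1,e(y))$ along $N_k$, and vanish elsewhere. Put $G=\sum\tau_kG_k$.

Then $G$ is $\epsilon$-close to $F$ and preserves colors. The last $N_k$ on which $G(y)$ does not vanish carries $\tau_k(y)(1,e(y))$, so $G$ is injective. Its image lies in the union of the Z-sets $\{z:z|_{N_k}=0\}$.

*Absorption by $\mathcal M$.* Every loop factors uniquely into loops that do not visit $o$ in between their ends. Since $\Sigma$ is infinite, there are two different loops $a,b$ of this kind. Put $L=|w|+p+10$ and use the headers
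$$w_0=a^2\,w\,a^2\,b^{2L}a^3,\qquad w_1=a^2\,w\,a^2\,b^Lab^L\,a^2 .$$
Call $\zeta=b^Lab^L$ the *marker*, and let $i_0$ be the position at which it is displayed in $w_1$.

By unique factorization, an occurrence of $\zeta$ cannot overlap any of the displayed powers $a^2$ or $a^3$. Hence it is either the displayed occurrence in $w_1$ or is contained in a body. In the second case its central block $b^{10}ab^{10}$ lies in the core. Occurrences of that block start more than $10$ apart, so every invariant measure gives its cylinder mass at most $1/10$. It follows that
$$m\{x\in J_k:\phi(x+i\alpha)\in[\zeta]\}\le m(J_k)/10\qquad(0\le i<k,\ i\ne i_0).\tag{3.1}$$

For $n\ge1$, let $d_n=\min_{1\le i\le n}|i\alpha|$ and $\epsilon_n=2^{-n-3}d_n/n$. Let $U_n$ be the $\epsilon_n$-neighborhood of $\{\alpha,\dots,n\alpha\}$. Then $m(U_n)\le2^{-n-2}d_n$, and $U_n$ meets $[0,s)$ only if $s>d_n/2$. Therefore
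$$m\Big([0,s)\cap\bigcup_n U_n\Big)\le s/2\qquad(0<s\le\tfrac12).\tag{3.2}$$

Take $\tilde F$ from (L). Choose a continuous function $\delta(y)>0$, small enough to be allowed with $r=\alpha$ and for Theorem 2 (1) to make the map $G$ below $\epsilon$-close to $F$. Write $\eta=\delta(y)/16$, so that $J=[-8\eta,8\eta)$, and write $e(y)=(e_n)$. Define
$$V(y)=[-7\eta,-2\eta)\ \cup\ \bigcup_n\big[-2^{-n}\eta(1+e_n/2),\,-2^{-n}\eta\big)\ \cup\ \bigcup_n\big(U_n\cap[0,\eta e_n)\big),$$
$$P_y=P(\tilde F(y),\alpha,\delta(y),V(y))=\lambda(u,\alpha),\qquad G(y)=\pi_*P_y .$$
The first part of $V(y)$ will locate the origin, the second records $y$, and the third controls unique ergodicity. The set $V(y)$ varies continuously in measure, so $G$ is continuous. Its image is a countable union of compact sets of ergodic measures, and these are Z-sets by (Z).

To prove injectivity, let $O=\{x:\phi(x+i_0\alpha)\in[\zeta]\}$. Then $O\cap J=V(y)$, and $O\setminus J$ is a finite union of intervals. By Lemma 1.1 (a), $G(y)$ determines $O$ up to a rotation and a null set.

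The complement of $J$ is tiled by translated levels, and by (3.1) $O$ fills at most a tenth of each. An interval outside $J$ that is contained in $O$ up to a null set thus meets at most two tiles, and has length at most $2\delta/10<5\eta$. Also $O$ misses both ends of $J$. So $[-7\eta,-2\eta)$ is the unique longest interval contained in $O$ up to a null set. It determines $\eta$ and the origin. Then $O\cap[-\eta,0)$ determines $e(y)$, and hence $y$. The same argument shows that $u$ is asymmetric.

It remains to check colors. If $e(y)\in c_{00}$, then $u$ is an asymmetric step function, so $P_y\in\mathcal D_\alpha$. If $e(y)\notin c_{00}$, then $O$ is not almost equal to a finite union of intervals. So $u$ is not a.e. a step function, and $P_y\notin\mathcal D_\alpha$ by Lemma 1.1 (a) and (c). If $e(y)\in c_0$, then $V(y)$ has countable frontier, and $P_y\in\mathcal S$ by Lemma 1.1 (b).

Finally, suppose that $e(y)\notin c_0$. Choose $s>0$ with $\eta e_n\ge s$ for infinitely many $n$. Choose a finite union of intervals $O'\subset O$ with $m(O\setminus O')<s/4$. By (3.2),
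$$m(O'\cup[0,s))\ge m(O)+s/4 .$$
If $\eta e_n\ge s$ and $|x|<\epsilon_n$, then each of the points $x+\alpha,\dots,x+n\alpha$ that lies in $O'\cup[0,s)$ lies in $O$. For almost all such $x$, the sequence $\phi(x)$ is in the support of $P_y$. By uniform equidistribution, the support therefore has arbitrarily long blocks in which the marker has frequency at least $m(O)+s/8$. But $P_y[\zeta]=m(O)$. So the support is not uniquely ergodic, and $P_y\notin\mathcal S$. ∎

**Proof of Theorem 0.1 (b).** Give color $1$ to $\mathcal D$ and $c_{\rm irr}$, and color $0$ to all other points. In each cube, the points of color $1$ are covered by countably many finite dimensional Z-sets $C$, each with a continuous $\rho:C\to\mathbb R$ that is irrational exactly at the points of color $1$. For $\mathcal M$ this is Lemma 1.2 (b) together with (Z). For $Q$, use the sets on which $z_j=0$ for $j>n$, $|z_n|\ge1/k$, and $z_n$ lies in the closed upper or lower half plane; there $\rho=\arg z_n/2\pi$.

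We show that both cubes absorb any such $C$. Put $N=2\dim C+1$, and let $Y$, $F$ and $\epsilon$ be given.

*Absorption by $Q$.* Let $e:C\to[0,1]^N$ be an embedding, and let $\tau_k$ be as in part (a). Let $G_k(y)$ consist of the first $k(N+1)$ coordinates of $F(y)$, followed by $(e(y),\exp 2\pi i\rho(y))$ and then by zeros. Put $G=\sum\tau_kG_k$.

If $k$ is the largest index with $\tau_k(y)>0$, then the nonzero part of $G(y)$ ends with $\tau_k(y)(e(y),\exp 2\pi i\rho(y))$. So $G$ is injective and preserves colors. It is $\epsilon$-close to $F$, and its image lies in $c_{00}$, a countable union of Z-sets.

*Absorption by $\mathcal M$.* Let $\nu_0,\dots,\nu_N$ be the measures on distinct periodic orbits in $\Sigma^w$. Choose $\Phi:\Sigma\to\mathbb R^N$, depending on finitely many nonnegative coordinates, such that the vectors $\int\Phi\,d\nu_j$ are affinely independent. Take both headers to be a power of $w$ so long that $\Phi$ depends only on coordinates $0,\dots,\ell-1$.

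Fix an integer $q>\ell+2p$ and put $r(y)=1/q+\rho(y)/R$. Here $R$ is an integer so large that $|ir(y)|\ge1/(2q)$ for all $y$ and $1\le i\le\ell+2p$. Take $\tilde F$ from (L). For $s$ in the standard $N$-simplex $\Delta$, define
$$P_y(s)=P\Big((1-t(y))\tilde F(y)+t(y)\sum_j s_j\nu_j,\ r(y),\ \delta(y),\ \emptyset\Big).$$
By Theorem 2 (1), the positive continuous functions $t$ and $\delta$ can be chosen so small that two conditions hold. First, $\pi_*P_y(s)$ is within $\epsilon(y)$ of $F(y)$ for all $s$. Second, the vectors $\int\Phi\,dP(\nu_j,r(y),\delta(y),\emptyset)$ are affinely independent. By Theorem 2 (2) and (3),
$$A_y(s)=\int\Phi\,dP_y(s)$$
is then an affine embedding $\Delta\to\mathbb R^N$ that depends continuously on $y$.

Consider the complete space of continuous maps $s:Y\to\Delta$, with the uniform metric. For compact $Y'\subset Y$, the maps $s$ for which $y\mapsto A_y(s(y))$ is injective on $Y'$ form a $G_\delta$ set. This set is dense. Indeed, first shrink $s$ slightly toward the barycenter. Then approximate $y\mapsto A_y(s(y))$ on $Y'$ by an embedding, using (T5). Apply $A_y^{-1}$, and extend the resulting small change of $s$ over $Y$ by Tietze's theorem.

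Since $Y$ is an increasing union of compact sets, Baire's theorem gives an $s$ for which $y\mapsto A_y(s(y))$ is injective on $Y$. Put $G(y)=\pi_*P_y(s(y))$. All the measures $P_y(s(y))$ are carried by $\Sigma^w$, so $G$ is injective. By Theorem 2 (4), $G(y)\in\mathcal D$ when $\rho(y)$ is irrational, and $G(y)$ has an atom when $\rho(y)$ is rational. Thus $G$ preserves colors, and by (Z) its image is a countable union of Z-sets. Lemma 3.1 finishes the proof. ∎

**Proof of Corollary 0.2.** Part (b) follows from Lemma 1.2 (b) in one direction, and from Lemma 3.2 with $A=B=C$ and Theorem 0.1 (a) in the other. The Hilbert cube is excluded by Baire's theorem, since its nonempty open sets are infinite dimensional.

Part (c) follows from Lemma 1.2 (a), Theorem 0.1 (a) and Lemma 3.2 with $B=\emptyset$, since $[0,1]$ has $F_{\sigma\delta}$ subsets that are not $G_{\delta\sigma}$.

For (a), fading out the coordinates gives a contraction of $Q$ that takes values in $c_{00}$ at all positive times. Transported to $\mathcal M$, it contracts every set that contains $\mathcal D_\alpha$. Of the three spaces, only $\mathcal S$ contains a Hilbert cube. Finally, $c_{00}$ is $\sigma$-compact, while $c_{\rm irr}$ contains a closed copy of the irrationals and so is not. ∎

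**Remarks.**

**(3.1)** Mixing cannot be omitted. A Denjoy minimal set is minimal under every nonzero iterate, so $\mathcal D$ is empty for a basic set that is not mixing. On the other hand, by Lemma 1.2 the absence of a Hilbert cube in $\mathcal D$ holds for every expansive homeomorphism.

**(3.2)** Remark 3.1 of [B1] describes certain codings by infinitely many intervals as Denjoy minimal sets. By Lemma 1.1 they are strictly ergodic but are not conjugate to minimal sets of circle homeomorphisms. The theorems of [B1] do not depend on that remark.

## Section 4: Zero entropy on surfaces.

Let $g$ be an orientation preserving circle homeomorphism with a minimal Cantor set $K$ and invariant measure $\omega$. On the annulus $\mathbb A=S^1\times[-2,3]$, put $f_0(x,y)=(g_y(x),y)$. Here $g_y$ is a path of circle homeomorphisms that equals $g$ for $-1\le y\le2$ and is the identity for $y=-2,3$. Every ergodic measure of $f_0$ lives on a circle, so $f_0$ has zero entropy. Write $\omega_y=\omega\times\delta_y$ for $0\le y\le1$.

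Our example is a limit of conjugates of $f_0$. The first lemma lets each set $K\times\{y\}$ travel slowly along a prescribed loop of heights. The loops may cross, because the Cantor sets can pass through one another's gaps.

**Lemma 4.1.** *Let $\psi:[0,1]^2\to[0,1]$ be continuous, with $\psi(0,y)=\psi(1,y)=y$. For each $\epsilon>0$ there is a homeomorphism $h$ of $\mathbb A$, fixing the boundary, such that:*

*(a) $hf_0h^{-1}$ is uniformly within $\epsilon$ of $f_0$;*

*(b) $h(K\times\{y\})$ lies within $\epsilon$ of $K\times\psi([0,1],y)$, for all $y\in[0,1]$;*

*(c) $\big\|h_*\omega_y-\int_0^1\omega_{\psi(t,y)}\,dt\big\|<\epsilon$, for all $y\in[0,1]$.*

**Proof.** Let $T=[-1,2]$ and fix a small $\eta>0$. Extend $\psi$ continuously to $[0,1]\times T$, so that $\psi(t,\cdot)$ maps the interior of $T$ into itself, and $\psi(t,x)=x$ when $t\in\{0,1\}$ or $x$ is near $\partial T$. Let $v_t$ be the homeomorphism of $T^2$ that preserves each segment $\{x\}\times T$, fixes its ends, sends $(x,x)$ to $(x,\psi(t,x))$, and is affine on each side of $(x,x)$. Then $v_0=v_1$ is the identity.

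Let $\kappa$ be a homeomorphism of $T^2$ that fixes the boundary and preserves the second coordinate. Choose it to squeeze $[0,1]\times\{y\}$ into a small neighborhood of $(y,y)$ for each $y\in[0,1]$. If these neighborhoods are small enough, $k_t=v_t\kappa$ is a continuous family of homeomorphisms, fixing the boundary, with two properties:

- $k_0$ and $k_1$ preserve the second coordinate;
- for $(x,y)\in[0,1]^2$, the second coordinate of $k_t(x,y)$ is within $\eta$ of $\psi(t,y)$.

Given $N\ge2$, partition $K$ into finitely many clopen towers of heights $n_j\ge N$. Subdivide the bases so that each is the intersection of $K$ with an arc $B'_j$ with endpoints in $K$, and so that the arcs $g^i(B'_j)$, $0\le i<n_j$, are shorter than $\eta$. These arcs are pairwise disjoint. Enlarge each $B_j'$ slightly at both ends to a closed arc $B_j$, keeping the arcs $g^i(B_j)$ disjoint and shorter than $\eta$. Parametrize $B_j$ by $T$ so that $[0,1]$ corresponds to $B'_j$, and carry this parametrization to $g^i(B_j)$ by $g^i$.

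In these coordinates, let $h=k_{i/(n_j-1)}$ on $g^i(B_j)\times T$. Let $h$ be the identity elsewhere.

The map $h$ changes first coordinates by less than $\eta$. So the first coordinates of $hf_0$ and $f_0h$ are uniformly close when $\eta$ is small. Over an arc $g^i(B_j)$ with $i<n_j-1$, their second coordinates differ by at most the distance between two maps $k_t,k_{t'}$ with $|t-t'|\le1/(N-1)$. If $x$ lies in no such arc, then $x$ lies in a top arc or in no arc, and $g(x)$ lies in a bottom arc or in no arc. In that case both second coordinates at $(x,y)$ equal $y$. This proves (a), for small $\eta$ and large $N$.

For $z\in K\cap B_j$ and $y\in[0,1]$, the point $h(g^iz,y)$ is within $2\eta$ of $(g^iz,\psi(i/(n_j-1),y))$. This gives (b). By unique ergodicity of $g$, for every continuous $\varphi$,
$$\frac1n\sum_{i<n}\varphi\Big(g^iz,\psi\big(\tfrac i{n-1},y\big)\Big)\longrightarrow\int_0^1\!\!\int\varphi\,d\omega_{\psi(t,y)}\,dt$$
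uniformly in $z$ and $y$. Integrating over the bases of the towers gives (c). ∎

The second lemma assigns a height to each parameter. The assignment is discontinuous, and the loops of Lemma 4.1 will be used to repair this at the level of measures.

**Lemma 4.2.** *Let $\Gamma$ be a nonempty compact metric space. There are an injection $s:\Gamma\to[0,1]$ and closed intervals $I_1,I_2,\dots\subset[0,1]$, any two nested or disjoint, with the following properties. Each $F_i=s^{-1}(I_i)$ is nonempty and compact, and each point of $\Gamma$ lies in sets $F_i$ of arbitrarily small diameter.*

**Proof.** We construct successive countable partitions of $\Gamma$ into nonempty locally closed pieces, with disjoint open intervals assigned to the pieces of each partition. Start with $\Gamma$ and $(0,1)$.

At step $n$, split each piece into finitely many nonempty locally closed sets of diameter less than $1/n$, and give these disjoint open subintervals of its interval. Let $S$ be one of these sets and $O$ its interval. Write $S$ as an increasing union of nonempty compact sets $K_k$. Choose nondegenerate closed intervals $I'_k\subset O$, each in the interior of the next, and put $K_0=I'_0=\emptyset$. The new pieces are the nonempty sets $K_k\setminus K_{k-1}$. To such a piece assign an open interval inside $I'_k\setminus I'_{k-1}$.

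The open intervals assigned to the successive pieces containing a point $\gamma$ are nested, each with its closure in the previous one. Let $s(\gamma)$ be a point of their intersection. Then $s$ is injective, and $s^{-1}(I'_k)=K_k$. Enumerate all the intervals $I'_k$ from all steps. ∎

**Proof of Theorem 0.3.** Apply Lemma 4.2 with $\Gamma=Q$. Stage $n$ of the construction consists of a homeomorphism $H_n$ of $\mathbb A$ fixing the boundary, a finite set $D_n\subset\Gamma$, and a partition of unity $\{\tau^n_q\}_{q\in D_n}$ on $\Gamma$. We require that the supports of the $\tau^n_q$ have diameter less than $1/n$, and that
$$i\le n,\quad \gamma\in F_i,\quad \tau^n_q(\gamma)>0\quad\Longrightarrow\quad q\in F_i .\tag{4.1}$$
At stage $0$, take $H_0$ to be the identity and $D_0$ to be a single point. Put
$$f_n=H_nf_0H_n^{-1},\qquad X_{n,i}=H_n(K\times I_i),\qquad \mu_n(\gamma)=\sum_{q\in D_n}\tau^n_q(\gamma)\,(H_n)_*\omega_{s(q)} .$$
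The map $\mu_n$ is continuous, and its values are $f_n$-invariant. By (4.1), $\mu_n(\gamma)$ is supported in $X_{n,i}$ when $\gamma\in F_i$ and $i\le n$.

*Claim.* For any $\epsilon_n>0$, stage $n+1$ can be chosen so that:

(i) $f_{n+1}$ and $\mu_{n+1}$ are uniformly within $\epsilon_n$ of $f_n$ and $\mu_n$;

(ii) $X_{n+1,i}$ lies within $\epsilon_n$ of $X_{n,i}$, for $i\le n$;

(iii) every $f_{n+1}$-invariant probability measure on $X_{n+1,i}$ is within $\epsilon_n$ of the convex hull of $\mu_n(F_i)$, for $i\le n+1$.

To prove the claim, take $\eta>0$ small. Choose a finite set $D_{n+1}$ that contains an $\eta$-dense subset of each atom of the algebra generated by $F_1,\dots,F_{n+1}$. The open sets
$$B(q,\eta)\setminus\bigcup\{F_i:i\le n+1,\ q\notin F_i\},\qquad q\in D_{n+1},$$
cover $\Gamma$. A subordinate partition of unity $\{\tau^{n+1}_q\}$ satisfies (4.1). For small $\eta$ it has the required small supports, and $\|\mu_n(\gamma)-\mu_n(q)\|<\epsilon_n/2$ whenever $\tau^{n+1}_q(\gamma)>0$.

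For $q\in D_{n+1}$, let $O_q$ be $[0,1]$ with two kinds of sets removed: the intervals $I_i$ with $i\le n+1$ and $q\notin F_i$, and the points $s(q')$ with $q'\in D_{n+1}\setminus\{q\}$. These open sets cover $[0,1]$. Indeed $s(q)\in O_q$. For any other $y$, the intervals $I_i$, $i\le n+1$, that contain $y$ are nested. Then $y\in O_q$ if $s(q)$ lies in the smallest of them, or for every $q$ if there are none.

Let $\{\chi_q\}$ be a partition of unity subordinate to this cover. Then $\chi_q(s(q))=1$. Also, if $y\in I_i$, $i\le n+1$ and $\chi_q(y)>0$, then $q\in F_i$. Define
$$\nu(y)=\sum_{q\in D_{n+1}}\chi_q(y)\,\mu_n(q)=(H_n)_*\sum_{q'\in D_n}\beta_{q'}(y)\,\omega_{s(q')},\qquad \beta_{q'}(y)=\sum_q\chi_q(y)\,\tau^n_{q'}(q).$$
Thus $\nu(s(q))=\mu_n(q)$, and $\nu(y)$ lies in the convex hull of $\mu_n(F_i)$ when $y\in I_i$ and $i\le n+1$. By (4.1), if $y\in I_i$, $i\le n$ and $\beta_{q'}(y)>0$, then $s(q')\in I_i$.

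Divide $[0,1]$ into consecutive intervals $L_{q'}(y)$ of lengths $\beta_{q'}(y)$, in a fixed order. For a large constant $R$, put
$$\psi(t,y)=y+\sum_{q'\in D_n}(s(q')-y)\min\{1,\ R\operatorname{dist}(t,\mathbb R\setminus L_{q'}(y))\}.$$
At most one term of the sum is nonzero. So $\psi$ satisfies the hypotheses of Lemma 4.1, and $\psi([0,1]\times I_i)\subset I_i$ for $i\le n$. As $R\to\infty$, the measures $(H_n)_*\int_0^1\omega_{\psi(t,y)}\,dt$ converge to $\nu(y)$ uniformly in $y$.

Fix a large $R$, apply Lemma 4.1 with a sufficiently small $\epsilon$, and put $H_{n+1}=H_nh$. We obtain (ii), the assertion about $f_{n+1}$ in (i), and
$$\|(H_{n+1})_*\omega_y-\nu(y)\|<\epsilon_n/2\qquad(0\le y\le1).$$
Taking $y=s(q)$ gives the rest of (i). The ergodic measures on $X_{n+1,i}$ are the measures $(H_{n+1})_*\omega_y$ with $y\in I_i$, so (iii) follows as well. This proves the claim.

Fix finite open covers $\mathcal U_j$ of $\mathbb A$ with mesh tending to zero. After stage $n\ge1$, choose $\eta_n>0$ so that every homeomorphism $f$ within $\eta_n$ of $f_n$, and every map $\mu$ within $\eta_n$ of $\mu_n$, has the following properties.

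(1) The entropy of $f$ relative to $\mathcal U_j$ is less than $1/n$, for $j\le n$.

(2) We have $\mu(\gamma)\ne\mu(\gamma')$ whenever $\operatorname{dist}(\gamma,\gamma')\ge1/n$.

(3) For $i\le n$, every $f$-invariant probability measure supported within $\eta_n$ of $X_{n,i}$ is within $2\epsilon_{n-1}$ of the convex hull of $\mu_{n-1}(F_i)$.

Property (1) can be arranged because $f_n$ has zero entropy, and entropy relative to a fixed open cover is upper semicontinuous in the map. For (2), the measures $(H_n)_*\omega_{s(q)}$ have disjoint supports, so $\mu_n(\gamma)$ determines all the numbers $\tau^n_q(\gamma)$. Hence $\mu_n$ separates the pairs in question, and these pairs form a compact set. Property (3) follows from (iii) by compactness.

Choose the $\epsilon_n$ successively so that $\sum_{k\ge n}\epsilon_k<\eta_n$ for every $n\ge1$, and so that (T4) applies. Then $f_n$ converges to a homeomorphism $f$, and $\mu_n$ converges uniformly to a continuous map $\mu:\Gamma\to\mathcal M(\mathbb A,f)$. By (1), $f$ has zero entropy. By (2), $\mu$ is an embedding.

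Let $\gamma\in F_i$. By (ii), the support of $\mu(\gamma)$ lies within $\eta_n$ of $X_{n,i}$ for every $n\ge i$. Letting $n\to\infty$ in (3), we see that every invariant probability measure on this support lies in the closed convex hull of $\mu(F_i)$. The set $F_i\ni\gamma$ can be taken arbitrarily small, and $\mu$ is continuous. So the only such measure is $\mu(\gamma)$ itself. Thus $\mu(\Gamma)$ is a Hilbert cube in $\mathcal S(\mathbb A,f)$.

Finally, $f$ fixes the boundary of $\mathbb A$. Embed $\mathbb A$ in $M$ and extend $f$ by the identity. ∎

**Remark.**

**(4.1)** The proof gives no control on derivatives. It settles the conjecture as stated in [B1], for homeomorphisms, but leaves open the corresponding question for diffeomorphisms of surfaces.
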